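# The converse of Minkowski's inequality without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matkowski proved in 1990 that, on a measure space with sets of finite positive measure both below and above 1, the functional $\varphi^{-1}(\int\varphi\circ\mathbf x\,d\mu)$ is subadditive on nonnegative simple functions only if the bijection $\varphi$ is a power, provided $\varphi^{-1}(0+)=0$. We show that this proviso cannot be removed. It cannot even be weakened to $\liminf_{0+}\varphi^{-1}=0$ and $\limsup_{0+}\varphi^{-1}<\infty$. On the other hand, it is superfluous if the inequality is assumed for real-valued functions, or if $\varphi$ is Borel. We also disprove Matkowski's conjecture that subadditivity forces $\varphi$ to be convex, and we determine the measure spaces on which that conjecture holds for increasing $\varphi$.

## 1. Introduction

Throughout, $(\Omega,\Sigma,\mu)$ is a measure space containing two disjoint sets of finite positive measure, and
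$$\mathcal R=\{\mu(A):A\in\Sigma,\ 0<\mu(A)<\infty\}.$$
Let $\varphi$ be a bijection of $(0,\infty)$, extended by $\varphi(0)=0$. We always write $f=\varphi^{-1}$. For an integrable simple function $\mathbf x$ put
$$P_\varphi(\mathbf x)=f\Big(\int_\Omega\varphi\circ|\mathbf x|\,d\mu\Big).$$
We call $\varphi$ a *solution* if Minkowski's inequality
$$P_\varphi(\mathbf x+\mathbf y)\le P_\varphi(\mathbf x)+P_\varphi(\mathbf y)\tag{M}$$
holds for all nonnegative integrable simple functions. A *power* is a function $\varphi(x)=\varphi(1)x^p$ with $p\ge1$.

### Known results

**Theorem M** (Matkowski [3, Theorem 1]; see also [2, §4]). *Assume that*
$$\inf\mathcal R<1<\sup\mathcal R.\tag{C}$$
*Then every solution with $f(0+)=0$ is a power.*

The regularity hypothesis enters through the following fact.

**Theorem MS** (Matkowski–Świątkowski [8], [9, Corollary 2]). *A subadditive bijection $g$ of $(0,\infty)$ with $g(0+)=0$ is an increasing homeomorphism.*

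The natural question is whether the hypothesis $f(0+)=0$ in Theorem M can be dropped or weakened. There was evidence that it can.

- The analogous converse of Hölder's inequality holds under (C) for arbitrary bijections [4].
- For two atoms of mass 1, every solution is a convex homeomorphism. This yields converses of Minkowski's inequality under additional hypotheses [10].
- Alternatives to the condition $f(0+)=0$ are given in [5] and [6].

Recently Matkowski [7] gave results supporting the conjecture that *every solution is convex*, whether or not (C) holds.

In the other direction, Leonetti [2] answered a question from [9] by constructing a subadditive bijection $f$ with $\liminf_{0+}f=0$ and $\limsup_{0+}f=1$. This shows that one step in the proof of Theorem M fails under the weaker hypothesis. It leaves open whether the theorem itself fails.

### New results

**Theorem 1.** *Suppose that $\mathcal R$ lies in a proper subfield $\mathbb K$ of $\mathbb R$, and that some $\mathbb Q$-linear map $\kappa:\mathbb K\to\mathbb Q$ satisfies $\kappa(1)=1$ and $\kappa\le0$ on $\mathcal R$. Then there is a solution whose inverse is unbounded on every interval.*

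*The hypothesis holds if $\Omega$ consists of finitely many atoms of masses $a_1,\dots,a_d$ and no sum $\sum n_ia_i$ with integers $n_i\ge0$ is a positive integer.*

Such a solution is neither a power nor convex. So two atoms of mass $1/\sqrt2$ already refute both the regularity-free version of Theorem M and the convexity conjecture.

The next theorem shows that the condition studied in [2, 9] does not suffice either. The inverse of a solution is subadditive, so it also contains the main theorem of [2].

**Theorem 2.** *Let $\Omega$ consist of $d\ge2$ atoms of masses $a_1,\dots,a_d$, where $1,a_1,\dots,a_d$ are linearly independent over $\mathbb Q$. Then there is a solution such that $f(t)<t+1$ for all $t$ and*
$$\liminf_{t\to0+}f(t)=0,\qquad\limsup_{t\to0+}f(t)=1.$$

In several natural settings, however, no hypothesis at the origin is needed.

**Theorem 3.** *Assume (C). A solution $\varphi$ is a power in each of the following cases.*

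1. *(M) holds for all real-valued integrable simple functions.*
2. *Both $\varphi$ and $f$ are Lebesgue measurable. This holds in particular if $\varphi$ is Borel.*
3. *$\mathcal R$ contains an integer smaller than $\sup\mathcal R$.*
4. *$\mu$ is atomless on some set of finite positive measure.*

By part 1, the triangle inequality on the whole space of simple functions characterizes the $L^p$ norms among all the functionals $P_\varphi$. On the positive cone, the answer depends on the arithmetic of $\mu$.

**Corollary.** *Let $0<a<1$, and let $\mu$ be $a$ times counting measure on $\mathbb N$. Every solution is a power if and only if $a$ is rational.*

For rational $a$ this is Theorem 3(3). For irrational $a$, use Theorem 1 with $\mathbb K=\mathbb Q(a)$ and $\kappa(a)=0$.

Finally, the convexity conjecture fails even for smooth functions.

**Theorem 4.** *All increasing solutions are convex if and only if $\inf\mathcal R\le1\le\sup\mathcal R$. When this condition fails, there is a nonconvex solution that is an increasing $C^\infty$ diffeomorphism of $(0,\infty)$.*

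Special cases of Theorem 3(3),(4), and the short "if" half of Theorem 4, may overlap with the results for particular measure spaces in [3, 5, 7, 10]. No priority is claimed for such cases.

### Notation

Put $D(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$. This vanishes when $xy=0$. Suppose that $\mathbf x,\mathbf y$ take the values $x_i,y_i\ge0$ on disjoint sets of measures $a_i\in\mathcal R$ and vanish almost everywhere else. Then (M) reads
$$f\Big(s+t+\sum_i a_iD(x_i,y_i)\Big)\le f(s)+f(t),\qquad s=\sum_i a_i\varphi(x_i),\quad t=\sum_i a_i\varphi(y_i).\tag{1}$$
This is trivial if $s=0$ or $t=0$.

## 2. Proof of Theorem 1

**Lemma 5.** *If every horizontal and every vertical section of $\mathcal A\subset(0,\infty)^2$ has cardinality $\mathfrak c$, then $\mathcal A$ contains the graph of a bijection of $(0,\infty)$.*

*Proof.* Enumerate $(0,\infty)$ in order type $\mathfrak c$. At stage $\alpha$, add at most two pairs from $\mathcal A$ to the partial injection built so far, so that the $\alpha$th number lies in both its domain and its range. This is possible because fewer than $\mathfrak c$ numbers have been used. ∎

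We also use the following observation. If a $\mathbb Q$-subspace of $\mathbb R$ has cardinality $\mathfrak c$, then each of its cosets meets every nonempty open interval in $\mathfrak c$ points. Indeed, every nonzero element has a nonzero rational multiple in any given interval.

For $\gamma\in\mathbb Q$ define the nonempty open interval
$$I(\gamma)=\big(\log(1+e^\gamma),\ 2\log(1+e^{\gamma/2})\big).$$
These intervals cover $(0,\infty)$: given $x$, take a rational $\gamma$ slightly below $\log(e^x-1)$. The Cauchy–Schwarz inequality gives $(1+e^{(\gamma+\gamma')/2})^2\le(1+e^\gamma)(1+e^{\gamma'})$. Hence
$$v\in I(\gamma),\quad v'\in I(\gamma'),\quad v''\in I(\gamma''),\quad\gamma''\le\gamma+\gamma'\quad\Longrightarrow\quad v''<v+v'.\tag{2}$$

Let $\Pi:\mathbb R\to\mathbb K$ be a $\mathbb K$-linear projection. Its kernel is a nonzero $\mathbb K$-space and $\mathbb R=\mathbb K\oplus\ker\Pi$, so $\ker\Pi$ has cardinality $\mathfrak c$. Put
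$$\pi=\kappa\circ\Pi,\qquad\xi=\Pi-\pi.$$
Both maps are additive, and $\kappa\circ\xi=0$. Let
$$\mathcal A=\{(x,t)\in(0,\infty)^2:\ x\in I(\pi(t)),\ \xi(x)=\xi(t)\}.$$

Given $t$, every $x\in I(\pi(t))\cap(t+\ker\Pi)$ gives a pair in $\mathcal A$. Given $x$, choose $\gamma$ with $x\in I(\gamma)$. Then every positive $t\in\gamma+\xi(x)+\ker\Pi$ gives a pair in $\mathcal A$. By Lemma 5, $\mathcal A$ contains the graph of a bijection $\varphi$.

Put $\gamma(x)=\pi(\varphi(x))$. Then $x\in I(\gamma(x))$ and $\Pi(\varphi(x))=\gamma(x)+\xi(x)$. So for $x,y>0$,
$$r:=\Pi(D(x,y))=\gamma(x+y)-\gamma(x)-\gamma(y)$$
is rational. It is positive, since otherwise (2) would give $x+y<x+y$. Therefore
$$\pi(aD(x,y))=\kappa(ar)=r\kappa(a)\le0\qquad(a\in\mathcal R).$$
In the notation of (1), it follows that
$$\pi\Big(s+t+\sum_i a_iD(x_i,y_i)\Big)\le\pi(s)+\pi(t).$$
Since $f(v)\in I(\pi(v))$ for all $v>0$, (2) gives (1). Moreover $\pi$ takes every rational value on every interval, so $f$ is unbounded on every interval.

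For the last assertion take $\mathbb K=\mathbb Q(a_1,\dots,a_d)$. By assumption, $1$ is not a nonnegative rational combination of the $a_i$. Farkas' lemma over $\mathbb Q$ gives the required $\kappa$ on the span of $1,a_1,\dots,a_d$, and we extend it linearly to $\mathbb K$. ∎

## 3. Proof of Theorem 2

Let $J(\gamma)$ be the image of $I(\gamma)$ under the increasing subadditive map $v\mapsto1-e^{-v}$. The intervals $J(\gamma)$ cover $(0,1)$ and also satisfy (2). They shrink to $0$ as $\gamma\to-\infty$ and to $1$ as $\gamma\to+\infty$.

We shall arrange that $f(t)\in G(t)+J(\pi(t))$, where $\pi$ is additive and $0\le G(t)\le t$. The function $G$ supplies the large values of $f$.

### 3.1. Parameters

Put $a_0=1$ and $a_*=\min_{0\le i\le d}a_i$. Let $r_1,r_2,\dots$ enumerate the positive rationals. Define
$$\rho_m=\min\Big\{\frac{a_*}{m+1},r_1,\dots,r_m\Big\}\qquad(m\ge0),$$
$$K_m=\frac{\max\{1,r_1,\dots,r_m\}}{\rho_m},\qquad q_m=\frac1{100dK_m}\qquad(m\ge1).$$
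The sequence $(\rho_m)$ is nonincreasing and bounded by 1. Write $\|\cdot\|$ for the distance to the nearest integer.

**Lemma 6.** *There are numbers $0<\omega_m\le q_m^3/m$ with the following property. For every finitely supported real array $(\theta_{m,i})_{m\ge1,\,0\le i\le d}$, there is a nonempty open interval in $(1,\infty)$ on which*
$$\|\omega_ma_it-\theta_{m,i}\|<q_m^3\quad\text{for all }m,i.$$

*Proof.* We choose $\omega_m$ and $R_m>1$ inductively. Take $\omega_m\in(0,q_m^3/m]$ outside the countable field generated by the $a_i$ and the earlier $\omega_j$. Take it so small that $\omega_ma_iR_j<q_m^3$ for all $j<m$ and all $i$.

The numbers $\omega_ja_i$ with $j\le m$ and $0\le i\le d$ are then rationally independent. By Kronecker's theorem and compactness of the torus, there is $R_m$ such that, for every array, the inequalities of index at most $m$ have a common solution in $(1,R_m)$. These solutions form an open set. If the array vanishes beyond index $m$, the remaining inequalities hold on all of $(1,R_m)$. ∎

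### 3.2. The function $G$

For $m\ge1$, let $S_m$ be the set of $t>0$ such that
$$\|\omega_mt-q_m\|<q_m^3\qquad\text{and}\qquad\|\omega_jt\|<q_j^3\ \text{ for all }j>m.$$
For $m\ge0$, let $\mathcal D_m$ be the set of real numbers $\Delta$ such that $\|\omega_j\Delta\|\le3dq_j^3$ for all $j>m$ and, if $m\ge1$,
$$\omega_m\Delta\in[q_m^2/2,\ 5dq_m^2]+\mathbb Z.$$

Consider expressions
$$t=u+\sum_{i=1}^ke_i+\sum_{l=1}^\nu\Delta_l,\qquad u\ge0,\quad e_i\in S_{m_i},\quad\Delta_l\in\mathcal D_{n_l},$$
where $k,\nu\ge0$ and the indices $m_i,n_l$ are part of the data. The *level* $M$ is the largest of these indices, or $0$ if there are none. The *cost* is $C=u+\sum_i r_{m_i}$. We call the expression a *representation* of $t$ if
$$\nu=0\quad\text{or}\quad(\nu+1)\rho_M\le C.$$
In either case $\nu\rho_M\le C$. For $t>0$, let $G(t)$ be the infimum of the costs of its representations. Clearly $0\le G(t)\le t$.

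**Lemma 7.**

(a) *$G$ is subadditive.*

(b) *If $\Delta\in\mathcal D_m$, $s,t\ge\rho_m$ and $s+t+\Delta>0$, then $G(s+t+\Delta)\le G(s)+G(t)$.*

(c) *$G=r_n$ on $S_n$.*

*Proof.* (a) The sum of two representations is a representation, because $(\rho_m)$ is nonincreasing.

(b) Add $\Delta$ to the sum of representations of $s$ and $t$, which have parameters $(\nu_1,C_1)$ and $(\nu_2,C_2)$. Let $M\ge m$ be the resulting level. We claim that $(\nu_1+1)\rho_M\le C_1$. This is clear if $\nu_1\ge1$. If $\nu_1=0$, then either some $e_i$ occurs and $C_1\ge r_{m_i}\ge\rho_M$, or $C_1=s\ge\rho_M$. Likewise $(\nu_2+1)\rho_M\le C_2$. The new expression has $\nu=\nu_1+\nu_2+1$ and cost $C_1+C_2$, so it is a representation.

(c) Clearly $G\le r_n$ on $S_n$. Suppose that $t\in S_n$ has a representation of level $M$ and cost $C<r_n$. Put $m=\max(M,n)$, $q=q_m$ and $K=K_m$. Since $C\le K\rho_m$, each of $u,k,\nu$ is at most $K$. Multiply the representation by $\omega_m$ and reduce modulo 1.

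- The term $u$ and the terms of index less than $m$ together contribute at most $(2+3d)Kq^3\le q^2/20$ in absolute value.
- Each $\Delta_l$ of index $m$ contributes a number in $[q^2/2,5dq^2]$. Their total is at most $q/20$.
- Each $e_i$ of index $m$ contributes a number in $[q/2,2q]$. Their total is at most $1/50$.

If $m=n$, then no $e_i$ has index $m$, because $C<r_n$. So $\|\omega_nt\|<q/2$, contradicting $t\in S_n$.

If $m>n$, then some term has index $m$. So $\omega_mt$ is congruent to a number in $[9q^2/20,1/2]$. Hence $\|\omega_mt\|>q^3$, again contradicting $t\in S_n$. ∎

### 3.3. A Hamel basis

Let $V$ be the countable $\mathbb Q$-space of finitely supported rational arrays $\delta=(\delta_{j,i})_{j\ge0,\,1\le i\le d}$. Choose a Hamel basis $H\subset(0,\infty)$ of $\mathbb R$, partitioned into sets $H_{m,\delta}$ with $m\ge0$ and $\delta\in V$, each of which meets every open subinterval of $(0,\infty)$ in $\mathfrak c$ points.

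To obtain it, list each triple consisting of $m$, $\delta$ and a rational interval $\mathfrak c$ times, in order type $\mathfrak c$. At each stage pick a point of the interval outside the span of the earlier points. Then extend to a basis of positive numbers, and put the extra elements in any one piece.

Define a $\mathbb Q$-linear map $\Lambda:\mathbb R\to V$ by $\Lambda=\delta$ on $H_{m,\delta}$. Put $H_m=\bigcup_\delta H_{m,\delta}$ and $X_m=\operatorname{span}_{\mathbb Q}(H\setminus H_m)$. For $m\ge1$ and $x>0$ let
$$w_m(x)=\begin{cases}0&\text{if }x\in X_m,\\2&\text{if }x=h-v\text{ with }h\in H_m,\ v\in X_m,\ v\ge0,\\1&\text{otherwise.}\end{cases}$$
For each $x$, only finitely many $w_m(x)$ are nonzero.

**Lemma 8.** *For $x,y>0$, the integer $\partial_m(x,y)=w_m(x)+w_m(y)-w_m(x+y)$ lies in $[0,4]$. It is positive if $x$ or $y$ belongs to $H_m$.*

*Proof.* The upper bound is clear. If both points are in $X_m$, then $\partial_m=0$ and neither point is in $H_m$. If neither is in $X_m$, then $w_m(x)+w_m(y)\ge2$, and this sum is at least 3 when one point is in $H_m$.

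Finally suppose that $y\in X_m$ and $x\notin X_m$. If $w_m(x+y)=2$, say $x+y=h-v$, then $x=h-(v+y)$ and so $w_m(x)=2$. Hence $\partial_m\ge0$. If $x\in H_m$, then an equality $x+y=h-v$ with $h\in H_m$ and $v\in X_m$ forces $v=-y<0$. So $w_m(x+y)=1$ and $\partial_m=1$. ∎

### 3.4. The bijection

Fix a nonzero $\mathbb Q$-linear map $\pi:\mathbb R\to\mathbb Q$. The map
$$t\mapsto(\pi(a_it))_{i=0}^d\in\mathbb Q^{d+1}\tag{3}$$
is onto. Otherwise $\pi(ct)=0$ for all $t$, where $c\ne0$ is a rational combination of the $a_i$, and this would force $\pi=0$. The kernel of (3) has countable index, so every fibre meets every open interval in $\mathfrak c$ points.

Let $\mathcal A$ be the set of pairs $(x,t)\in(0,\infty)^2$ satisfying the following conditions.

- **(A1)** $x-G(t)\in J(\pi(t))$.
- **(A2)** $\pi(a_it)=\Lambda_{0,i}(x)$ for $1\le i\le d$.
- **(A3)** $\|\omega_ja_it-\Lambda_{j,i}(x)+q_j^2w_j(x)\|<q_j^3$ for $j\ge1$ and $1\le i\le d$.
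- **(A4)** If $t\le1$, then $x\in H_{\lfloor1/t\rfloor}$.

Fix $t$ and put $m=\lfloor1/t\rfloor$. On $H_m$, the function $w_j$ equals 2 if $j=m$ and 0 otherwise. Also $\omega_ja_it<q_j^3$ for all large $j$. So we can choose $\delta\in V$ such that (A2)–(A4) hold for all $x\in H_{m,\delta}$. Continuum many of these $x$ satisfy (A1).

Now fix $x$. Choose $n$ and $\gamma$ with $x-r_n\in J(\gamma)$. Apply Lemma 6 with $\theta_{n,0}=q_n$, with $\theta_{j,0}=0$ for $j\ne n$, and with
$$\theta_{j,i}=\Lambda_{j,i}(x)-q_j^2w_j(x)\qquad(i\ge1).$$
This gives an open interval in $S_n\cap(1,\infty)$. On it, (A3) and (A4) hold, and $G=r_n$. By (3), continuum many $t$ in this interval satisfy (A2) and $\pi(t)=\gamma$, and hence also (A1).

By Lemma 5, $\mathcal A$ contains the graph of a bijection $\varphi$. By (A1),
$$f(t)\in G(t)+J(\pi(t)).\tag{4}$$
Since $0\le G(t)\le t$ and $\pi$ takes every rational value on every interval, (4) gives $f(t)<t+1$ and the two stated limits.

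### 3.5. Verification of (M)

Use the notation of (1), with $s,t>0$. Put $Y=\{i:x_iy_i>0\}$ and $\Delta=\sum_{i\in Y}a_iD(x_i,y_i)$. By (A2) and the additivity of $\Lambda$, we have $\pi(\Delta)=0$. In view of (4), and of (2) for the intervals $J$, it suffices to prove that
$$G(s+t+\Delta)\le G(s)+G(t).$$
If $Y$ is empty, this is Lemma 7(a).

Otherwise put $\sigma_j=\sum_{i\in Y}\partial_j(x_i,y_i)\in\{0,\dots,4d\}$. By (A3),
$$\|\omega_j\Delta-q_j^2\sigma_j\|\le3dq_j^3\qquad(j\ge1).$$
Let $m$ be the largest $j$ with $\sigma_j\ne0$, or $0$ if there is none. Since $3dq_j<1/2$ for all $j$, we have $\Delta\in\mathcal D_m$.

Take $i\in Y$. If $\varphi(x_i)\le1/(m+1)$, then (A4) puts $x_i$ in some $H_j$ with $j>m$. Lemma 8 then gives $\sigma_j>0$, a contradiction. Hence $s\ge a_*/(m+1)\ge\rho_m$, and likewise $t\ge\rho_m$. Lemma 7(b) completes the proof. ∎

## 4. Proof of Theorem 3

Let $\varphi$ be a solution. For each $r\in\mathcal R$, the map $g_r(x)=f(r\varphi(x))$ is a subadditive bijection. If $a,b\in\mathcal R$ are the measures of two disjoint sets, then
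$$N(x,y)=f(a\varphi(|x|)+b\varphi(|y|))$$
is subadditive on $[0,\infty)^2$. The inequality $N(x,y)\le N(x,0)+N(0,y)$ shows that $f$ is subadditive. The inequality $N(x+x',y)\le N(x,y)+N(x',0)$ gives
$$f(a\varphi(x+x')+w)\le f(a\varphi(x)+w)+g_a(x')\qquad(x,x',w\ge0).\tag{5}$$
For $w>0$ put $\tau_w(u)=f(\varphi(u)+w)$, so that $\tau_w(f(t))=f(t+w)$.

By Theorem M, it suffices in each case to show that $f(0+)=0$. This holds in particular if the bijection $f$ is increasing.

### 4.1. Real-valued functions

Now $N$ is subadditive on $\mathbb R^2$. From $N(2x,0)\le N(x,y)+N(x,-y)$ we get
$$g_a(2x)\le2f(t)\qquad\text{whenever }x>0\text{ and }t\ge a\varphi(x).\tag{6}$$
Taking $x=f(s/a)$ shows that $\inf_{t\ge s}f(t)>0$ for every $s>0$. Hence $\varphi(0+)=0$. Taking $t=\varphi(\varepsilon)$ in (6) now gives $g_a(2x)\le2\varepsilon$ for all small $x$. By Theorem MS, $g_a$ is a homeomorphism of $[0,\infty)$.

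Since $|N(x,y)-N(x',y)|\le g_a(|x-x'|)$, the function
$$\tau_w(u)=N(g_a^{-1}(u),f(w/b))$$
is continuous on $[0,\infty)$. It has no fixed point, and $\tau_w(0)>0$. So $\tau_w(u)>u$ for all $u$, which says that $f$ is increasing. ∎

### 4.2. Measurable solutions

We write $|A|$ for Lebesgue measure. Parts (a) and (b) of the next lemma are classical; see [1, Chapter 7]. Part (c) uses Raikov's inequality [11]: nonempty compact subsets of a circle satisfy $|A+B|\ge\min(1,|A|+|B|)$ for normalized measure. Raikov's work was applied to subadditive functions in [6].

**Lemma 9.** *Let $g:(0,\infty)\to[0,\infty)$ be subadditive.*

(a) *If $g$ has a finite measurable majorant, then $g$ is bounded on compact subsets of $(0,\infty)$.*

(b) *In that case $\lim_{x\to\infty}g(x)/x=\inf_{x>0}g(x)/x$.*

(c) *If $g$ is measurable, $k\in\mathbb N$, and $|\{v\in(0,1):g(v)\le R\}|>1/k$, then $g(k)\le(k+k^2)R$.*

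*Proof.* (a) Given $[\alpha,\beta]\subset(0,\infty)$, choose $R$ such that the majorant exceeds $R$ on a subset of $(0,\beta)$ of measure less than $\alpha/2$. Every $x\in[\alpha,\beta]$ is a sum of two points of $(0,\beta)$ outside this subset. So $g(x)\le2R$.

(b) Fix $y>0$ and write $x=ny+v$ with $v\in[y,2y]$. Then $g(x)\le ng(y)+\sup_{[y,2y]}g$, so $\limsup_{x\to\infty}g(x)/x\le g(y)/y$.

(c) Take a compact set $A\subset(0,1)$ with $|A|\ge1/k$ on which $g\le R$. Put $u=\max A\ge1/k$. By Raikov's inequality, the $k$-fold sumset of $A$ in $\mathbb R/u\mathbb Z$ has full measure. Being compact, it is the whole circle. So $k=v_1+\dots+v_k+ju$ with $v_i\in A$ and $j\in\mathbb Z$. Necessarily $0<j\le k^2$, and subadditivity gives the bound. ∎

Assume that $\varphi$ and $f$ are measurable. By (C), we may choose the two disjoint sets so that $a<1<c:=a+b$.

By Lemma 9(a), $f$ is locally bounded on $(0,\infty)$, so it has a finite Borel majorant. Hence $g_a$ and $g_c$ have finite measurable majorants. By Lemma 9(b), there are $\lambda_a,\lambda_c\ge0$ such that
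$$g_r(x)\ge\lambda_rx\quad\text{and}\quad\lim_{x\to\infty}g_r(x)/x=\lambda_r\qquad(r=a,c).\tag{7}$$

**Step 1: there are $s_n>0$ with $f(s_nv)\to\infty$ for almost every $v>0$.**

Put $k=n2^n$ and choose $T$ with $f(T)>(k+k^2)n$. Apply Lemma 9(c) to $v\mapsto f(Tv/k)$. With $s_n=T/(kn)$, it gives
$$|\{v\in(0,n):f(s_nv)\le n\}|\le n/k=2^{-n}.$$
The Borel–Cantelli lemma proves the claim.

**Step 2: $\lambda_a=a^\alpha$ and $\lambda_c=c^\alpha$ for some real $\alpha$.**

Put
$$f_n(v)=f(s_nv),\qquad m_n=\sup_{[1,2]}f_n,\qquad h=\limsup_n f_n/m_n.$$
The function $h:(0,\infty)\to[0,\infty]$ is measurable and subadditive. It satisfies $h(v)\le v$ for $v\ge1$, since $v$ is a sum of $\lfloor v\rfloor$ numbers from $[1,2]$.

We have $f_n(rv)=g_r(f_n(v))$. So by Step 1 and (7),
$$h(av)=\lambda_ah(v),\qquad h(cv)=\lambda_ch(v)\tag{8}$$
for almost every $v$ with $h(v)<\infty$. Since $a<1$, iteration shows that $h$ is finite almost everywhere. By subadditivity it is finite everywhere, and by Lemma 9(a) it is locally bounded.

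Choose $v_n\in[1,2]$ with $f_n(v_n)\ge m_n/2$. For $0<v<v_n$, at least one of $f_n(v)$ and $f_n(v_n-v)$ is at least $m_n/4$. So each of the sets $\{v\in(0,2):f_n(v)\ge m_n/4\}$ has measure at least $1/2$. The same holds for their upper limit, and on it $h\ge1/4$.

Thus $h$ is not zero almost everywhere, and (8) forces $\lambda_a,\lambda_c>0$. Write $\lambda_a=a^\alpha$ and $\lambda_c=c^\beta$. Choose $v$ such that $h(v)>0$ and (8) holds at every point $a^ic^jv$ with $i,j\in\mathbb Z$. Then
$$h(a^ic^jv)=(a^ic^j)^\alpha\,c^{j(\beta-\alpha)}\,h(v).$$
For each $j\in\mathbb Z$ choose $i$ with $a^ic^j\in[a,1]$. The left side stays bounded, so $\beta=\alpha$.

**Step 3: $f$ is unbounded on $[1,\infty)$.**

Otherwise $f$ is bounded on every half-line $[\delta,\infty)$ with $\delta>0$. Then $g_c(x+1)\le N(x,1)+N(1,x)$ is bounded in $x$. This contradicts (7), since $\lambda_c>0$.

**Step 4: conclusion.**

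Put $F(t)=t^{-\alpha}f(t)$. By (7) and Step 2,
$$F(at)\ge F(t),\qquad F(ct)\ge F(t)\qquad(t>0).\tag{9}$$

Suppose first that $\log a/\log c$ is irrational. Then the semigroup $\{a^ic^j:i,j\ge0\}$ is dense in $(0,\infty)$. By (9), it maps each set $Y=\{F>r\}$ into itself. If $Y$ and its complement both had positive measure, Steinhaus' theorem would give an interval of ratios $t'/t$ with $t\in Y$ and $t'\notin Y$. This is impossible, so $F$ is constant almost everywhere.

Write any $t>0$ as a sum of two nonexceptional points of $(t/3,2t/3)$. This gives $f(t)\le Ct^\alpha$ for all $t$, with $C$ constant. Step 3 forces $\alpha>0$, so $f(0+)=0$.

Suppose now that $a^ic^j=1$ for some integers $i,j\ge1$. Then (9) gives $F(at)=F(t)$, so $g_a(x)=\lambda_ax$. Thus (5) becomes
$$\tau_w(u+u')\le\tau_w(u)+u'\qquad(u,u'\ge0).$$
If $f$ is not increasing, then $\tau_w(u_0)<u_0$ for some $w,u_0$. It follows that $\tau_w(u)<u$ for $u\ge u_0$, while $\tau_w(u)\le f(w)+u_0$ for $u\le u_0$. Hence
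$$f(t+w)\le\max\{f(t),\,f(w)+u_0\}\qquad(t>0).$$
Since $f$ is bounded on $[1,1+w]$, it is then bounded on $[1,\infty)$. This contradicts Step 3, so $f$ is increasing.

Finally, the Lusin–Souslin theorem says that injective Borel maps between Polish spaces carry Borel sets to Borel sets. So if $\varphi$ is Borel, then $f$ is Borel too. ∎

### 4.3. A set of integer measure

Let $n\in\mathcal R$ be an integer with $n<\sup\mathcal R$. A set of measure $n$ is disjoint from some set of finite positive measure, so (5) holds with $a=n$. Subadditivity of $f$ gives $g_n(x)\le nx$. Hence, for each $w\ge0$, the function
$$x\mapsto f(n\varphi(x)+w)-nx$$
is nonincreasing on $[0,\infty)$.

So $x\mapsto f(n\varphi(x)+w)$ is an injective Borel map. Its image is $\{u:\varphi(u)\ge w\}$, which is therefore a Borel set. Thus $\varphi$ is Borel, and §4.2 applies. ∎

### 4.4. An atomless part

Let $\mu$ be atomless on a set of measure $4\delta>0$. Take $x,y>0$, put $S=\varphi(x)+\varphi(y)$, and let $0<s\le\delta S$. For $0\le r\le s/S$, choose four disjoint sets of measures $r,r,\delta,\delta$, and put $v=f((s-rS)/\delta)$.

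Apply (M) to the functions with values $(x,y,v,0)$ and $(y,x,0,v)$ on these sets. It gives $f(2s+2rD(x,y))\le2f(s)$. Letting $r$ vary, we obtain
$$f(t)\le2f(s)\qquad\text{whenever}\quad\frac{2s\,\varphi(x+y)}{S}\le t\le2s.\tag{10}$$

Suppose that $\varphi$ is unbounded on $(0,1)$. Take $y=1-x$ and let $\varphi(x)\to\infty$. Then (10) gives $f\le2f(s)$ on $(0,2s]$ for every $s>0$. Taking $s=\varphi(\varepsilon)$ shows that $f(0+)=0$.

Suppose instead that $\varphi\le C$ on $(0,1)$. For $x<1/n$ we have $f(n\varphi(x))\le nx<1$, so $n\varphi(x)\le C$. Thus $\varphi(0+)=0$.

If $f(0+)=0$ fails, there are $x>0$ and $z_n>x$ with $\varphi(z_n)\to0$. Taking $y=z_n-x$ in (10) gives $f\le2f(s)$ on $(0,2s]$ for all $s\le\delta\varphi(x)$. We may take $s=\varphi(\varepsilon)$ for every small $\varepsilon$. So $f(0+)=0$ after all. ∎

## 5. Proof of Theorem 4

### 5.1. The case $\inf\mathcal R\le1\le\sup\mathcal R$

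An increasing solution is a homeomorphism of $[0,\infty)$. Under (C) it is a power by Theorem M. In the two remaining cases it suffices to show that $f$ is midpoint concave.

Suppose that $\sup\mathcal R=1$. Fix a set of measure $a\in(0,1)$. There are sets disjoint from it whose measures tend to $b=1-a$. By continuity, the function $N$ with weights $a,b$ is subadditive. The inequality $N(x+y,x+y)\le N(x,y)+N(y,x)$ becomes
$$f(s)+f(t)\le f(as+bt)+f(bs+at).$$
Iterating and passing to the limit gives $f(s)+f(t)\le2f((s+t)/2)$.

Suppose that $\inf\mathcal R=1$. Some set has finite measure at least 2, so (5) holds for every $a\in\mathcal R$ with $a<2$. By continuity it holds for $a=1$. Choosing $\varphi(x)=t$ and $\varphi(x+x')=t+w$ gives
$$f(t+2w)-f(t+w)\le f(t+w)-f(t).$$

### 5.2. A perturbation lemma

For increasing $\varphi$ put
$$E(s,t)=D(f(s),f(t))=\varphi(f(s)+f(t))-s-t.$$
Applying $\varphi$ to (1) shows that (M) is equivalent to
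$$\sum_i a_iE(z_i)\le E\Big(\sum_i a_iz_i\Big)\qquad(z_i\in[0,\infty)^2)\tag{11}$$
for all finite families of disjoint sets with measures $a_i\in\mathcal R$. The connection between (M) and Jensen's inequality for $\varphi(f(s)+f(t))$ goes back to [3].

Let $\varphi_0(x)$ be either $e^x-1$ or $xe^{-1/x}$, with associated functions $f_0,D_0,E_0$. Then $\varphi_0''(x)$ is $e^x$ or $x^{-3}e^{-1/x}$, respectively. In both cases $\varphi_0''>0$ on $(0,\infty)$, and $\log\varphi_0''$ is Lipschitz on $[1/2,\infty)$.

**Lemma 10.** *For every $\theta>1$ there is a nonconvex increasing smooth diffeomorphism $\varphi$ of $(0,\infty)$, equal to $\varphi_0$ outside $[1,2]$, such that $\theta^{-1}E_0\le E\le\theta E_0$.*

*Proof.* Take a nonzero smooth function $\chi$ supported in $[1,2]$, and put
$$\varphi_n(x)=\varphi_0(x)+n^{-3/2}\chi(x)\sin nx.$$
Let $f_n,D_n,E_n$ be the associated functions. We have $\varphi_n-\varphi_0\to0$ in $C^1$. For large $n$, $\varphi_n$ is an increasing diffeomorphism and $\varphi_n''$ is negative somewhere.

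First, $D_n/D_0\to1$ uniformly on $(0,\infty)^2$. By symmetry assume $y\le x$. If $x\le1/2$, then $D_n=D_0$. If $x>1/2$, then $|D_n-D_0|\le\varepsilon_n\min(y,1)$ with $\varepsilon_n\to0$, while
$$D_0(x,y)=\int_0^y\!\!\int_0^x\varphi_0''(u+v)\,du\,dv\ge D_0(1/2,y)\ge c_0\min(y,1)$$
for a constant $c_0>0$.

Second, $\partial_x\log D_0(x,y)$ is bounded for $x\in[1,2]$ and $y>0$. Indeed, the Lipschitz property of $\log\varphi_0''$ gives
$$0<\partial_xD_0(x,y)=\int_0^y\varphi_0''(x+v)\,dv\le C\int_0^y\!\!\int_{1/2}^1\varphi_0''(u+v)\,du\,dv\le CD_0(x,y).$$

Now $f_n\to f_0$ uniformly, and $f_n(s)\ne f_0(s)$ only when both values lie in $[1,2]$. Together with the symmetry of $D_0$, these facts give $E_n/E_0\to1$ uniformly on $(0,\infty)^2$. On the axes both functions vanish. ∎

### 5.3. The case $m=\inf\mathcal R>1$

Take $\varphi_0(x)=e^x-1$, so that $E_0(s,t)=st$. Apply Lemma 10 with $\theta=\sqrt m$. For $z_i=(s_i,t_i)$ and $Z=\sum_i a_iz_i$,
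$$\sum_i a_iE(z_i)\le\frac\theta m\sum_i a_i^2s_it_i\le\frac\theta mE_0(Z)\le E(Z).$$
This is (11).

### 5.4. The case $m=\sup\mathcal R<1$

Take $\varphi_0(x)=xe^{-1/x}$. Write $z=(s,t)$, $x=f_0(s)$ and $y=f_0(t)$.

The function $R=\varphi_0'/\varphi_0''$ equals $x^2+x^3$, so it is superadditive. The second derivative of $E_0$ in the direction $(u\varphi_0'(x),v\varphi_0'(y))$ is
$$\varphi_0'(x+y)\Big(\frac{(u+v)^2}{R(x+y)}-\frac{u^2}{R(x)}-\frac{v^2}{R(y)}\Big).$$
This is nonpositive by the Cauchy–Schwarz inequality. Hence $E_0$ is concave on $[0,\infty)^2$.

Next, the function $\eta=\varphi_0/\varphi_0'$ equals $x^2/(1+x)$. So $\eta''=2(1+x)^{-3}\ge c_1\varphi_0''$ for some $c_1>0$. Integrating twice, we get
$$E_0(z)-z\cdot\nabla E_0(z)=\varphi_0'(x+y)\big(\eta(x+y)-\eta(x)-\eta(y)\big)\ge c_1\varphi_0'(x+y)E_0(z).$$
Thus $r\mapsto E_0(rz)/r$ is nonincreasing.

Put $\lambda=\sqrt m$. Suppose that $s,t>0$ and $\max(s,t)\ge\varphi_0(1/2)$. By the last inequality, the logarithmic derivative of $E_0(rz)/r$ on $[\lambda,1/\lambda]$ is at most a negative constant independent of $z$. So there is $\theta>1$ such that, for all these $z$,
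$$\lambda E_0(z/\lambda)\le\theta^{-1}E_0(z),\qquad\theta E_0(z)\le E_0(\lambda z)/\lambda.$$

Apply Lemma 10 with this $\theta$. At all remaining points $z$ we have $E(z)=E_0(z)$. Therefore
$$\lambda E_0(z/\lambda)\le E(z)\le E_0(\lambda z)/\lambda\qquad\text{for all }z\in[0,\infty)^2.$$
Let $Z=\sum_i a_iz_i$. Since $\sum_i a_i\le m=\lambda^2$ and $E_0(0)=0$, concavity gives
$$\sum_i a_iE(z_i)\le\lambda\sum_i\frac{a_i}mE_0(\lambda z_i)\le\lambda E_0(Z/\lambda)\le E(Z).$$
This is (11), and Theorem 4 is proved. ∎

## 6. A remaining question

For finitely many atoms satisfying (C), Theorems 1 and 3 decide whether every solution is a power, except in one situation: some positive integer is a sum of the masses with repetitions allowed, but no nonempty proper set of atoms has integer mass. Two atoms of mass $2/3$ are an example. We leave this case open. By Theorem 3, any non-power solution there must be non-Borel and must violate (M) for some real-valued functions.
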